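\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Homology growth of fibrations]{A short proof of L\"uck's theorem on the homology growth of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\caln}{{\mathcal N}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
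\newcommand{\id}{\operatorname{id}}
\newcommand{\mg}{\operatorname{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{abstract}
L\"uck proved that Betti numbers, numbers of generators of homology, logarithmic torsion in homology and torsion invariants grow sublinearly along the finite coverings of the total space of a fibration, provided that Gottlieb's subgroup of the fiber has infinite image in the deck group. We give a short proof of the full theorem. A count of leading terms bounds the number of generators, and one short exact sequence then bounds both the torsion in homology and the determinants. Neither homology of finite groups nor estimates of regulators are needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the growth of homological invariants along finite coverings. We work throughout in the following situation.

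\begin{setup}\label{set:system}
Fix a field $K$, a group $G$, a directed set $I$, and normal subgroups $G_i\subseteq G$ of finite index for $i\in I$. We require that $G_{i'}\subseteq G_i$ for $i\le i'$ and that the $G_i$ have trivial intersection. Given a $G$-covering $\overline X\to X$ of a $CW$-complex, we write $X_i=G_i\backslash\overline X$ and lift the cells of $X$ to $X_i$.
\end{setup}

The main theorem of L\"uck's paper~\cite{L13} gives a condition on a fibration with total space $X$ under which each of
\[
b_n(X_i;K),\quad \mg(H_n(X_i)),\quad \ln|\tors(H_n(X_i))|,\quad
\rho^{(2)}(X_i;\caln(\{1\})),\quad \rho^{\IZ}(X_i),
\]
divided by $[G:G_i]$, tends to zero. Here $H_n$ is integral homology, $\mg$ is the least number of generators, $\tors$ is the torsion subgroup, and $\rho^{(2)}$ and $\rho^{\IZ}$ are $L^2$-torsion and integral torsion. The theorem applies, for example, to aspherical closed manifolds whose residually finite fundamental group has a non-trivial elementary amenable normal subgroup~\cite[Corollary~1.13]{L13}.

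Many vanishing results for torsion growth have been found since, see for instance~\cite{ABFG,KKN,LLMSU,LLMSU2,OS,Sauer}. They rely on asphericity or acyclicity, or on finiteness properties of the pieces from which the space is assembled. The growth assertions of L\"uck's theorem have no such hypotheses, and the original proof is the only one we know that covers the whole statement. The assertion about $\rho^{(2)}(X_i;\caln(\{1\}))$ needs an argument of its own, since Kammeyer~\cite{Kam} has shown that $L^2$-torsion cannot in general be approximated along finite coverings.

Our purpose is to give a simpler proof. All the estimates are contained in Lemma~\ref{lem:det}, Lemma~\ref{lem:subquotient} and Proposition~\ref{pro:chain}, which use only linear algebra and one long exact homology sequence. Subsection~\ref{subsec:comparison} explains what is taken from earlier work.

\section{Statement of results}

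\subsection{Main result}

We prove the following theorem, which is~\cite[Theorem~1.1]{L13}. The terms are defined after the statement.

\begin{theorem}[L\"uck]\label{the:main}
In Setup~\ref{set:system}, let $F\xrightarrow{j}X\xrightarrow{f}B$ be a fibration in which all three spaces are connected $CW$-complexes, and let $\overline X\to X$ be the $G$-covering given by a homomorphism $\phi\colon\pi_1(X)\to G$. Assume that $\phi\circ\pi_1(j)$ maps Gottlieb's subgroup $G_1(F)$ onto an infinite group. Let $d\ge0$ be such that $X$ has finite $(d+1)$-skeleton.
\begin{enumerate}
\item\label{main:mg} For $n\le d$,
\[
\lim_{i\in I}\frac{\mg(H_n(X_i))}{[G:G_i]}=0.
\]
\item\label{main:tors} For $n\le d$,
\[
\lim_{i\in I}\frac{\ln|\tors(H_n(X_i))|}{[G:G_i]}=0.
\]
\item\label{main:betti} For $n\le d$,
\[
b_n^{(2)}(\overline X;\caln(G))=\lim_{i\in I}\frac{b_n(X_i;K)}{[G:G_i]}=0.
\]
\item\label{main:rho} If $X$ is finite, then
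\[
\lim_{i\in I}\frac{\rho^{(2)}(X_i;\caln(\{1\}))}{[G:G_i]}
=\lim_{i\in I}\frac{\rho^{\IZ}(X_i)}{[G:G_i]}=0.
\]
\item\label{main:L2} Let $H\subseteq G$ be the image of $\phi\circ\pi_1(j)$ and let $\overline F\to F$ be the corresponding $H$-covering. If $F$ and $B$ are finite and $\rho^{(2)}(\overline F;\caln(H))=0$, then $\rho^{(2)}(\overline X;\caln(G))$ is defined and equals zero.
\end{enumerate}
\end{theorem}

\begin{definition}[Gottlieb's subgroup]
The \emph{trace} of a homotopy $h_t\colon F\to F$ with $h_0=h_1=\id_F$ is the loop $t\mapsto h_t(x_0)$ at the base point $x_0$. The classes of all traces form the subgroup $G_1(F)$ of $\pi_1(F,x_0)$.
\end{definition}

\begin{definition}[Torsion invariants]
A \emph{lattice} is a finitely generated free abelian group $L$ with an inner product on $\IR\otimes L$. For a homomorphism $u$ of lattices, $\det(u)$ denotes the product of the non-zero singular values of $\IR\otimes u$, the empty product being $1$. For a finite chain complex $C_*$ of lattices with differentials $c_n\colon C_n\to C_{n-1}$ put
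\[
\rho^{(2)}(C_*)=\sum_n(-1)^n\ln\det(c_{n+1}),\qquad
\rho^{\IZ}(C_*)=\sum_n(-1)^n\ln|\tors(H_n(C_*))|.
\]
For a finite $CW$-complex $Y$, the numbers $\rho^{(2)}(Y;\caln(\{1\}))$ and $\rho^{\IZ}(Y)$ are those of its cellular chain complex, with the cells as orthonormal basis.
\end{definition}

Our reference for $L^2$-invariants over infinite groups is~\cite{L02}.

\subsection{Comparison with earlier work}\label{subsec:comparison}

We keep L\"uck's starting point: the image of $G_1(F)$ in $G/G_i$ is a large abelian group which acts nilpotently on $H_n(X_i)$ (Lemma~\ref{lem:nilpotent}). The idea of comparing $X_i$ with a quotient having far fewer cells is also his, as is the deduction of assertion~\eqref{main:L2} from assertion~\eqref{main:betti}.

What we replace are the two long parts of his proof. The first~\cite[Subsections~3.1--3.3]{L13} compares the homology of a complex with that of its coinvariants. It uses a spectral sequence, bounds on the homology of finite abelian groups, and inductions over the filtration length and the degree. We bound the homology directly, in one degree at a time, by Lemma~\ref{lem:subquotient}. The second~\cite[Subsections~3.5--3.6]{L13} estimates the regulators which measure the difference between $\rho^{(2)}$ and $\rho^{\IZ}$. We split off a subcomplex with finite homology, so that no regulator occurs. Our estimates converge more slowly than those in~\cite{L13}, which does not affect Theorem~\ref{the:main}.

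The ingredients of Lemma~\ref{lem:subquotient} are known in other subjects. Bounding the number of generators of an ideal by the size of an antichain of monomials goes back to Watanabe's work on Dilworth numbers~\cite{Wat}; for group rings see also~\cite{AKOV}. Our count of the antichain adapts the standard Fourier bound on the total influence of a monotone Boolean function~\cite[Chapter~2]{OD}. Using an element of a finite group ring to cut down a complex of lattices appears in~\cite[Section~7]{BV}. The contribution of this paper is the way these are combined in Proposition~\ref{pro:chain}, in particular the use of a subgroup of intermediate size (Remark~\ref{rem:strategy}).

\section{Preliminaries}

Everything in this section is standard.

\subsection{Gottlieb's subgroup}

The next lemma is due to Gottlieb~\cite{Got}.

\begin{lemma}\label{lem:gottlieb}
The subgroup $G_1(F)$ is central in $\pi_1(F)$ and is preserved by every pointed homotopy equivalence $u\colon F\to F$.
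\end{lemma}

\begin{proof}
Let $w$ be the trace of $h_t$. For any loop $v$ at $x_0$, the map $(s,t)\mapsto h_t(v(s))$ on the torus shows that $[v]$ and $[w]$ commute. Let $u'$ be a pointed homotopy inverse of $u$. Preceding and following $u\circ h_t\circ u'$ by pointed homotopies between $\id_F$ and $u\circ u'$ gives a homotopy whose trace represents $[u\circ w]$.
\end{proof}

\subsection{Determinants and torsion}

Write $\vol(L)$ for the volume of $(\IR\otimes L)/L$, with $\vol(0)=1$. Subgroups of a lattice carry the restricted inner product. Every homomorphism of lattices $u\colon L\to L'$ satisfies
\begin{equation}\label{eq:volume}
\det(u)=\frac{\vol(\ker u)\cdot\vol(uL)}{\vol(L)}.
\end{equation}
Indeed, the orthogonal projection of $L$ to $(\ker u)^\perp$ is a lattice of volume $\vol(L)/\vol(\ker u)$, and $u$ maps it isomorphically onto $uL$, multiplying volumes by $\det(u)$.

The first part of the next lemma is a form of Gabber's estimate~\cite{Sou}. For the second compare~\cite[Section~2]{BV}.

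\begin{lemma}\label{lem:det}
\begin{enumerate}
\item\label{det:bound} Let $u\colon L\to L'$ be a homomorphism of lattices which have orthonormal $\IZ$-bases, and let $\Lambda\ge\max\{1,\|u\|\}$. Then
\[
|\tors(\coker u)|\le\det(u)\le\Lambda^{\rk L}.
\]
\item\label{det:acyclic} If a finite chain complex of lattices $E_*$ has finite homology groups, then
\[
\rho^{(2)}(E_*)=\sum_n(-1)^n\bigl(\ln|H_n(E_*)|+\ln\vol(E_n)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{det:bound} There are at most $\rk L$ non-zero singular values, each at most $\Lambda$. This gives the upper bound. Every subgroup of $L$ or $L'$ has volume at least $1$, since its Gram determinant is a positive integer. The group $uL$ has index $|\tors(\coker u)|$ in $L'\cap(\IR\otimes uL)$, so $\vol(uL)\ge|\tors(\coker u)|$. As $\vol(L)=1$, the lower bound follows from~\eqref{eq:volume}.

\eqref{det:acyclic} Let $Z_n$ be the kernel of the differential $e_n$. By~\eqref{eq:volume},
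\[
\ln\det(e_{n+1})=\ln\vol(Z_{n+1})+\ln\vol(Z_n)+\ln|H_n(E_*)|-\ln\vol(E_{n+1}).
\]
The terms $\ln\vol(Z_n)$ cancel in the alternating sum over $n\in\IZ$.
\end{proof}

\subsection{Numbers of generators}

Let $M$ be a finitely generated abelian group. The structure theorem gives
\begin{equation}\label{eq:mg}
\mg(M)=\max_{p\text{ prime}}\dim_{\IF_p}(M/pM).
\end{equation}
Since $\mg$ does not increase on passing to subgroups or quotients, an exact sequence $M'\to M\to M''$ of such groups gives $\mg(M)\le\mg(M')+\mg(M'')$. If an integer $q\ge1$ annihilates $M$, then $|M|\le q^{\mg(M)}$.

\subsection{$L^2$-invariants}

We quote three general facts for $G$ as in Setup~\ref{set:system}. They are used only for the two invariants over $\caln(G)$ in Theorem~\ref{the:main}, and not for the vanishing of any of the limits.

\begin{enumerate}
\item[(L1)] A finite free $G$-$CW$-complex $Y$ satisfies
\[
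b_n^{(2)}(Y;\caln(G))=\lim_{i\in I}\frac{b_n(G_i\backslash Y;\IQ)}{[G:G_i]}.
\]
See~\cite[Theorem~0.1]{L94}, and~\cite[Theorem~13.3]{L02} for directed systems.
\item[(L2)] Since $G$ is residually finite, every matrix over $\IZ G$ has Fuglede--Kadison determinant at least $1$; see~\cite{Sch} and~\cite[Chapter~13]{L02}. Hence $L^2$-torsion is defined for every $L^2$-acyclic finite based free $\IZ G$-chain complex, and it is a $G$-homotopy invariant of $L^2$-acyclic finite free $G$-$CW$-complexes~\cite[Theorem~3.93~(1)]{L02}. It is thereby defined for all $G$-spaces which are $G$-homotopy equivalent to such a complex.
\item[(L3)] If the outer terms of a based short exact sequence of finite based free $\IZ G$-chain complexes are $L^2$-acyclic, then so is the middle term, and its $L^2$-torsion is the sum of theirs. Induction from a subgroup preserves $L^2$-acyclicity and $L^2$-torsion. See~\cite[Theorems~1.35, 3.35 and~3.93]{L02}.
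\end{enumerate}

\section{Proof of Theorem~\ref{the:main}}

For a group $A$ let $J_A\subseteq\IZ A$ be the augmentation ideal.

\subsection{Nilpotent subquotients of free modules}

\begin{notation}\label{not:A}
In this subsection and the next, $A=\langle t_1\rangle\times\dots\times\langle t_s\rangle$ is a non-trivial finite abelian group, where $t_k$ has order $m_k\ge2$. Put
\[
\sigma=m_1+\dots+m_s,\qquad \eps=\sqrt{2/\sigma}.
\]
Note that $\sigma\le|A|\le2^\sigma$.
\end{notation}

\begin{lemma}\label{lem:subquotient}
Let $V$ be a finitely generated free $\IF_pA$-module and let $W'\subseteq W\subseteq V$ be submodules with $J_A^rW\subseteq W'$. Then
\[
\dim_{\IF_p}(W/W')\le r\eps\cdot\dim_{\IF_p}(V).
\]
\end{lemma}

\begin{proof}
By filtering with the submodules $W'+J_A^qW$ for $0\le q\le r$, we may assume $r=1$. We may also assume $V\ne0$.

Let $v_1,\dots,v_b$ be an $\IF_pA$-basis of $V$. Identify the $\IF_p$-basis $\{t_1^{x_1}\cdots t_s^{x_s}v_y\}$ with the box
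\[
\Omega=\{(x_1,\dots,x_s,y)\in\IZ^{s+1}\mid 0\le x_k<m_k,\ 1\le y\le b\},
\]
and order $\IZ^{s+1}$ lexicographically. The \emph{leading term} of a non-zero vector is the largest element of its support. Let $T'\subseteq T\subseteq\Omega$ be the sets of leading terms of the non-zero vectors in $W'$ and in $W$, and put $S=T\setminus T'$. By Gaussian elimination, $|S|=\dim(W/W')$.

Let $e_k\in\IZ^{s+1}$ be the $k$th unit vector, where $1\le k\le s$. We claim that
\begin{equation}\label{eq:step}
\omega\in T\ \text{ and }\ \omega+e_k\in\Omega\quad\Longrightarrow\quad\omega+e_k\in T'.
\end{equation}
Multiplication by $t_k$ raises the $k$th coordinate by one or resets it to zero. Thus $t_k\eta\le\eta+e_k$ for all $\eta\in\Omega$, with equality for $\eta=\omega$. If $w\in W$ has leading term $\omega$, then $t_kw-w\in W'$ therefore has leading term $\omega+e_k$. This proves~\eqref{eq:step}.

Define $\psi\colon\Omega\to\IR$ to be $1$ on $T'$, $0$ on $S$, and $-1$ outside $T$. By~\eqref{eq:step}, its values along a line of $\Omega$ in direction $e_k$ consist of some entries $-1$, then at most one $0$, then some entries $1$. A line has at least two points, so its last value minus its first value is at least the number of zeros on it. Let $g_k\colon\Omega\to\IR$ be $1$ where $x_k=m_k-1$, $-1$ where $x_k=0$, and $0$ elsewhere. Summing over the lines in direction $e_k$ gives
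\[
\langle\psi,g_k\rangle\ge|S|
\]
for the standard inner product on $\IR^\Omega$. Each $g_k$ depends only on $x_k$ and has mean zero, so the $g_k$ are pairwise orthogonal. Moreover $\|g_k\|^2=2|\Omega|/m_k$. Bessel's inequality yields
\[
|\Omega|\ge\|\psi\|^2\ge\sum_{k=1}^s\frac{\langle\psi,g_k\rangle^2}{\|g_k\|^2}
\ge\frac{\sigma\cdot|S|^2}{2|\Omega|}.
\]
Hence $|S|\le\eps|\Omega|$.
\end{proof}

\subsection{A chain complex version}

\begin{remark}[Strategy]\label{rem:strategy}
Lemma~\ref{lem:subquotient} bounds numbers of generators. To bound orders we also need an exponent, and this will come from the norm element of a subgroup $P\subseteq A$. Relative to the rank of the complex, its image contributes about $1/|P|$ and its kernel about $\eps\ln|P|$. The choice $P=A$ fails for $A=(\IZ/2)^s$, but both terms are small when $|P|$ lies between $\sigma$ and $\sigma^2$.
\end{remark}

We regard a finitely generated based free $\IZ A$-module as a lattice in which the $A$-translates of the basis elements are orthonormal.

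\begin{proposition}\label{pro:chain}
Let $C_*$ be a finite based free $\IZ A$-chain complex concentrated in degrees $0,\dots,l$. Suppose that $\rk_{\IZ}(C_n)\le N$ and $\|c_n\|\le\Lambda$ for all $n$, where $\Lambda\ge1$. For an integer $r\ge1$ put
\[
\delta=\eps\cdot\bigl(2(r+1)^2\ln\sigma+\ln\Lambda\bigr).
\]
\begin{enumerate}
\item\label{chain:mg} If $J_A^rH_n(C_*)=0$, then $\mg(H_n(C_*))\le r\eps N$.
\item\label{chain:tors} If $J_A^rH_n(C_*)=0$, then $\ln|\tors(H_n(C_*))|\le\delta N$.
\item\label{chain:rho} If $J_A^rH_n(C_*)=0$ for all $n$, then $|\rho^{(2)}(C_*)|\le2(l+1)\delta N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{chain:mg} The cycles $Z_n$ form a direct summand of the abelian group $C_n$. For every prime $p$, the module $Z_n/pZ_n$ therefore embeds in the free $\IF_pA$-module $C_n/pC_n$. It has $H_n(C_*)/pH_n(C_*)$ as a quotient. Apply Lemma~\ref{lem:subquotient} and~\eqref{eq:mg}.

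\smallskip
\eqref{chain:tors} Let $k$ be minimal such that $P=\langle t_1,\dots,t_k\rangle$ has order $m\ge\sigma$. Since $m_k\le\sigma$, we have $m\le\sigma^2$. Let $E_*$ be the kernel and $D_*$ the image of multiplication by $\nu=\sum_{a\in P}a$ on $C_*$. Both are subcomplexes of $C_*$, and
\begin{equation}\label{eq:ses}
0\to E_*\to C_*\xrightarrow{\nu}D_*\to0
\end{equation}
is an exact sequence of $\IZ P$-chain complexes.

The group $P$ freely permutes the orthonormal basis of $C_q$, and the orbit sums are a basis of $D_q$. So $\rk(D_q)\le N/m\le\eps N$ for all $q$. The orbit sums become orthonormal if we divide the inner product by $m$ in all degrees, and this does not change the singular values of the differentials $c_q^D$ of $D_*$. As $H_n(D_*)\subseteq\coker(c^D_{n+1})$, Lemma~\ref{lem:det}~\eqref{det:bound} gives
\begin{equation}\label{eq:D}
0\le\ln|\tors(H_n(D_*))|\le\ln\det(c^D_{n+1})\le\eps N\ln\Lambda.
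\end{equation}

Now consider the exact sequence
\[
H_{n+1}(D_*)\to H_n(E_*)\to H_n(C_*)\to H_n(D_*)
\]
coming from~\eqref{eq:ses}. Together with assertion~\eqref{chain:mg} it shows $\mg(H_n(E_*))\le(r+1)\eps N$. Since $P$ acts trivially on $D_*$, it also shows $J_P^{r+1}H_n(E_*)=0$. The element $m-\nu\in J_P$ acts on $E_*$ as multiplication by $m$. Hence $m^{r+1}$ annihilates $H_n(E_*)$. This group is therefore finite, and
\begin{equation}\label{eq:E}
\ln|H_n(E_*)|\le(r+1)^2\eps N\ln m\le2(r+1)^2\eps N\ln\sigma.
\end{equation}
Finally, the same sequence gives $|\tors(H_n(C_*))|\le|H_n(E_*)|\cdot|\tors(H_n(D_*))|$. The assertion follows by adding~\eqref{eq:D} and~\eqref{eq:E}.

\smallskip
\eqref{chain:rho} The group $E_n$ consists of the chains whose coefficients add up to zero on each $P$-orbit of the basis. So $\IR\otimes C_*$ is the orthogonal sum of the subcomplexes $\IR\otimes D_*$ and $\IR\otimes E_*$, and $\rho^{(2)}(C_*)=\rho^{(2)}(D_*)+\rho^{(2)}(E_*)$. All $H_n(E_*)$ are finite, so Lemma~\ref{lem:det}~\eqref{det:acyclic} gives
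\[
\rho^{(2)}(C_*)=\sum_{n=0}^l(-1)^n\bigl(\ln\det(c^D_{n+1})+\ln|H_n(E_*)|+\ln\vol(E_n)\bigr).
\]
In each bracket the first two terms add up to a number in $[0,\delta N]$, by~\eqref{eq:D} and~\eqref{eq:E}. The lattice $E_n$ is an orthogonal sum of $\rk(D_n)$ copies of the kernel of the summation map $\IZ^m\to\IZ$, and this kernel has volume $\sqrt m$ by~\eqref{eq:volume}. Thus $0\le\ln\vol(E_n)\le\eps N\ln\sigma\le\delta N$.
\end{proof}

\subsection{The action on homology}

The next lemma is L\"uck's observation~\cite[Subsection~3.4]{L13}. We use the Serre spectral sequence in place of his induction over the skeleta of $B$.

\begin{lemma}\label{lem:nilpotent}
In the situation of Theorem~\ref{the:main}, assume that $\phi$ is surjective, and let $A_i$ be the image of $G_1(F)$ in $G/G_i$. Then $A_i$ is abelian and $J_{A_i}^{n+1}H_n(X_i)=0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $w$ be a loop in $X$ at $x_0\in F$. Lift $(x,t)\mapsto f(w(t))$ to a homotopy $F\times[0,1]\to X$ which starts with $j$ and follows $w$ at $x_0$. It ends with a pointed homotopy equivalence $u\colon F\to F$, the fiber transport, and $[j\circ u\circ v]=[w]^{-1}[j\circ v][w]$ for every loop $v$ in $F$ at $x_0$. Since $\phi$ is surjective, Lemma~\ref{lem:gottlieb} shows that $A_i$ is an abelian normal subgroup of $G/G_i$.

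The fiber $F_i$ of the fibration $X_i\to B$ is a $G/G_i$-covering of $F$. Let $F_i^0$ be the component of the base point $y$ over $x_0$. Represent $a\in A_i$ by the trace of a homotopy $h_t$, and lift $h_t$ to a homotopy of $F_i^0$ starting with the identity. The lift ends with a map which covers $\id_F$ and sends $y$ to $ay$, that is, with multiplication by $a$. So $A_i$ preserves $F_i^0$ and acts trivially on its homology. By normality the same holds for every component $gF_i^0$. Hence $A_i$ acts trivially on $H_*(F_i)$.

The group $A_i$ acts on $X_i$ over the identity of $B$, and thus on the Serre spectral sequence with local coefficients
\[
E^2_{p,q}=H_p(B;H_q(F_i))\Longrightarrow H_{p+q}(X_i).
\]
The action is trivial on $E^2$, hence on $E^\infty$. So $H_n(X_i)$ has a filtration with $n+1$ quotients, each annihilated by $J_{A_i}$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
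We first show that the limits in assertions~\eqref{main:mg}--\eqref{main:rho} vanish. Let $G'$ be the image of $\phi$. Then $X_i$ is a disjoint union of $[G:G_i]/[G':G'\cap G_i]$ copies of the covering belonging to $\pi_1(X)\to G'/(G'\cap G_i)$. Under disjoint unions $\mg(H_n)$ is subadditive and the other four numerators are additive. So we may assume for this purpose that $\phi$ is surjective.

Every finite subset of $G$ injects into $G/G_i$ for all large $i$. Since $G_1(F)$ has infinite image in $G$, the groups $A_i$ of Lemma~\ref{lem:nilpotent} satisfy $|A_i|\to\infty$. For large $i$ decompose $A_i$ as in Notation~\ref{not:A}. The resulting numbers $\sigma_i\ge\log_2|A_i|$ tend to infinity.

The cellular chain complex of the $(d+1)$-skeleton of $X_i$ is a finite based free $\IZ A_i$-chain complex, with homology $H_n(X_i)$ in degrees $n\le d$. Its chain groups have rank at most $N_i=\beta\cdot[G:G_i]$, where $\beta$ is the number of cells in the $(d+1)$-skeleton of $X$. Its differentials are reductions of finitely many fixed matrices over $\IZ G$. Group elements act by permutation matrices, so the triangle inequality bounds the norms of the differentials by some $\Lambda\ge1$ independent of $i$.

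By Lemma~\ref{lem:nilpotent}, Proposition~\ref{pro:chain} applies in all degrees $n\le d$ with $r=d+1$. Its constants $\eps_i$ and $\delta_i$ tend to zero, because $\ln(\sigma_i)/\sqrt{\sigma_i}\to0$. This proves assertions~\eqref{main:mg} and~\eqref{main:tors}. The limit in assertion~\eqref{main:betti} vanishes since
\[
b_n(X_i;K)\le\mg(H_n(X_i))+\mg(H_{n-1}(X_i))
\]
by the universal coefficient theorem. If $X$ is finite, we may take $d=\dim(X)$. Then assertion~\eqref{main:rho} follows from Proposition~\ref{pro:chain}~\eqref{chain:rho} for $\rho^{(2)}$ and from assertion~\eqref{main:tors} for $\rho^{\IZ}$.

Now let $\phi$ be arbitrary again. Taking $K=\IQ$ and applying (L1) to the $(d+1)$-skeleton of $\overline X$ gives $b_n^{(2)}(\overline X;\caln(G))=0$ for $n\le d$. This completes assertion~\eqref{main:betti}.

It remains to prove assertion~\eqref{main:L2}. Assertion~\eqref{main:betti}, applied to the fibration of $F$ over a point and the subgroups $H\cap G_i$ of $H$, shows that $\overline F$ is $L^2$-acyclic. Let $n_1\le\dots\le n_q$ be the dimensions of the cells of $B$. The pullback of $f$ along the characteristic map of the $k$th cell is fiber homotopy equivalent to $F\times D^{n_k}$. As $B$ is connected, we can arrange that the resulting map $F\times D^{n_k}\to X$ is homotopic to $j\circ\pr_F$. Glue these pieces one at a time, making the gluing maps cellular by homotopies. We obtain finite $CW$-complexes
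\[
\emptyset=Y_0\subseteq\dots\subseteq Y_q,\qquad
Y_k=Y_{k-1}\cup_{F\times S^{n_k-1}}(F\times D^{n_k}),
\]
and a homotopy equivalence $Y_q\to X$. For the induced $G$-coverings, the based chain complex $C_*(\overline{Y_k},\overline{Y_{k-1}})$ is $\IZ G\otimes_{\IZ H}C_*(\overline F)$, shifted in degree by $n_k$. By (L3) and induction on $k$, all $\overline{Y_k}$ are $L^2$-acyclic. By (L2) the $L^2$-torsion of $\overline X$ is defined and agrees with that of $\overline{Y_q}$, and (L3) gives
\[
\rho^{(2)}(\overline X;\caln(G))=\sum_{k=1}^q(-1)^{n_k}\rho^{(2)}(\overline F;\caln(H))=0.\qedhere
\]
\end{proof}

\end{document}
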